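\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\shHom}{\underline{\Hom}}
\newcommand{\Brane}{\mathrm{Brane}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\SS}{\mathit{SS}}
\newcommand{\sinf}{\mathit{ss}}

\begin{document}

\title{Brane structures and wave packets}
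\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To an exact Lagrangian $L\subset T^*M$ with Legendrian boundary $\Lambda$, Jin and Treumann attach a fully faithful, Hamiltonian invariant functor from brane structures on $L$ to sheaves of spectra on $M$ with singular support in $\Lambda$. We give a short proof of their theorem. Its main ingredient is a windowed Fourier transform for sheaves. This turns microlocal sheaves into ordinary sheaves on the one-jet space, where they glue by ordinary descent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We give a new proof of the main result of \cite{JT}, which constructs the functor of Nadler and Zaslow \cite{NZ} over an $\mathrm{E}_2$-ring spectrum $\bk$.

\begin{theorem*}[Jin--Treumann]
Let $L\subset T^*M$ be an embedded exact Lagrangian, asymptotic to a Legendrian submanifold $\Lambda$ in the manner of \S\ref{ends}. Then $L$ carries a locally constant sheaf of $\infty$-categories $\Brane_L$ with fiber $\Mod(\bk)$, and there is a fully faithful, Hamiltonian invariant functor
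\[
\Gamma(L,\Brane_L)\to\Sh_\Lambda(M).
\]
\end{theorem*}

The precise statement is in \S\ref{main}, and the idea of the proof is in \S\ref{idea}.

\subsection{Exact Lagrangians and their ends}\label{ends}
Let $L\subset T^*M$ be a properly embedded Lagrangian lying over a compact subset of $M$, with a primitive $f$, so that $df=\xi\,dx|_L$. We assume that $L$ is \emph{lower exact}, meaning that $f$ is proper and bounded above. Put $\Lambda=\overline L\cap T^\infty M$, where $T^\infty M$ is the cosphere bundle at infinity. We impose one condition on the end of $L$.
\begin{enumerate}
\item[(E)] For some $t_0$, the set $\{f\le t_0\}$ contains no critical point of $f$, and its radial projection to $T^\infty M$ is injective.
\end{enumerate}
At a regular point of $f$, the radial vector field is nonzero and is not tangent to $L$. So the level sets $f^{-1}(t)$, $t\le t_0$, project to an isotopy of pairwise disjoint compact Legendrians $\Lambda_t\subset T^\infty M$. We call $L$ \emph{smooth at infinity} if, after an increasing reparametrization $(-\infty,t_0]\cong(0,1]$, this extends to a smooth Legendrian isotopy on $[0,1]$. The Legendrian at $0$ is then $\Lambda$.

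These conditions are part of the hypotheses in \cite[\S 3.6, Assumption 3.7]{JT}, and an example given there shows that (E) cannot be dropped. They are vacuous for compact $L$. We need no tameness or general position of the wavefront.

\subsection{Brane structures}\label{brane}
Put $X=M\times\bR$, with projection $\pi:X\to M$ and coordinates $(x,t;\xi,\tau)$ on $T^*X$. Normalizing $\tau=-1$ identifies $J=T^*M\times\bR$ with the open subset $\{\tau<0\}$ of $T^\infty X$. The Legendrian lift of $L$ is
\[
\bL=\{(p,f(p))\mid p\in L\}\subset J .
\]
It is closed in $T^\infty X$ because $f$ is proper. Write $T_c$ for translation by $c$ in $t$. Since $L$ is embedded, $\bL$ is disjoint from $T_c\bL$ for all $c\ne0$.

For a manifold $Y$, let $\Sh(Y)$ be the $\infty$-category of sheaves of $\bk$-modules. We write $\SS(F)\subset T^*Y$ for the singular support, $\sinf(F)\subset T^\infty Y$ for its part at infinity, and $\Sh_C(Y)$ for the sheaves with $\sinf(F)\subset C$. For open $U\subset T^\infty X$ put
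\[
P(U)=\Sh(X)/\Sh_{T^\infty X-U}(X),\qquad
P_{\bL}(U)=\{F\in P(U)\mid \sinf(F)\cap U\subset\bL\}.
\]
The sheafification of $P_{\bL}$, as a presheaf of $\infty$-categories, is supported on $\bL\cong L$. This sheaf is $\Brane_L$. It inherits an action of $\Mod(\bk)$, and it comes with a tautological functor, the \emph{microlocal monodromy},
\[
\mu:\Sh_{\bL}(X)\to\Gamma(L,\Brane_L).
\]

This is the construction of \cite[\S 2.8, \S 3.8]{JT}. For finite-to-one wavefronts, \cite[\S 3.11]{JT} also describes $\Brane_L$ by categories $\Sh_\Omega(O)/\Loc(O)$ attached to branches $\Omega$ of $\bL$ over small open sets $O\subset X$. These map to the sheaf above compatibly with microlocal stalks, which identifies the two descriptions. We make no use of the second one.

\subsection{The Nadler--Zaslow functor}\label{main}
Let $\Sh^0_{\bL}(X)\subset\Sh_{\bL}(X)$ consist of the sheaves that vanish for $t\gg0$.

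Consider a Hamiltonian isotopy $L_u$, $u\in\bR$, that is stationary outside $[0,1]$. Its suspension is an exact Lagrangian $b\subset T^*(\bR\times M)$, whose primitive gives primitives $f_u$ on the $L_u$. We call the isotopy \emph{admissible} if
\begin{itemize}
\item $b$ is lower exact over $[0,1]\times M$ and is asymptotic to $\bR\times\Lambda$, and
\item below some level $t_0$, each level set of each $f_u$ is regular and embeds in $T^\infty M$.
\end{itemize}
The second condition is our form of the product structure on the end required in \cite[\S 3.19]{JT}. A compactly supported isotopy of a Lagrangian as in \S\ref{ends} is admissible.

\begin{theorem*}
Let $L$ be an embedded lower exact Lagrangian satisfying \textup{(E)}.
\begin{enumerate}
\item $\Brane_L$ is a locally constant sheaf of $\bk$-linear categories with fiber $\Mod(\bk)$.
\item $\mu:\Sh^0_{\bL}(X)\to\Gamma(L,\Brane_L)$ is an equivalence.
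\item $\pi_*$ carries $\Sh^0_{\bL}(X)$ into $\Sh_\Lambda(M)$. If $L$ is smooth at infinity, this functor is fully faithful, $\bk$-linear and colimit-preserving.
\item An admissible isotopy between two such Lagrangians induces an equivalence $\Gamma(L_0,\Brane_{L_0})\simeq\Gamma(L_1,\Brane_{L_1})$ that intertwines the two functors $\pi_*\circ\mu^{-1}$.
\end{enumerate}
\end{theorem*}

\subsection{Wave packets}\label{idea}
A brane structure is given locally by sheaves that are defined only modulo sheaves with singular support elsewhere. The difficulty is to assemble such data into one sheaf. We imitate the wave packet transform of analysis, with two functors
\[
\Sh(X)\xrightarrow{\ \cW\ }\Sh(J)\xrightarrow{\ \cS\ }\Sh(X).
\]
The kernel of each is given by a pair of inequalities. Up to a small distance in $J$, the functor $\cW$ converts singular support into support, and $\cS$ converts support back into singular support.

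The local pieces of a brane structure therefore have honest sheaves on open subsets of $J$ as their transforms. These glue, and we apply $\cS$ to the result. An elementary inversion formula shows that we recover the brane structure, with an error that lies strictly below $\bL$. A Hamiltonian flow then carries the error away.

This one construction gives local constancy, and it gives an inverse to $\mu$ on both sides. We use no stratifications, good covers, local contact transformations, refined cut-off lemmas or $\mu\mathit{hom}$. The only calculation of morphisms is a vanishing statement needed for part (3).

\subsection{Precedents}
The variable $t$ is due to Tamarkin \cite{Ta}. The inversion of his Fourier transform rests on the same vanishing for half-open slabs as ours. For compact $L$ and ordinary rings, the theorem is due to Guillermou \cite{Gu}. He builds a sheaf on a doubled Legendrian and separates the two copies using \cite{GKS}. Jin and Treumann extend this method to noncompact $L$ and to spectra. Doubling was developed further by Nadler--Shende \cite{NS} and Kuo--Li \cite{KL}, and for noncompact Lagrangians by Li \cite{Li}. In this approach one first finds local representatives with no extraneous singular support, and then compares and glues their doubles. It is this step that we replace. In particular we bypass, and do not reprove, the intermediate doubling theorem \cite[Theorem 3.17]{JT}, which also allows immersed Lagrangians.

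We keep from Guillermou and Jin--Treumann the separation by a flow (\S\ref{equiv}) and the study of $\Hom$ under translation (\S\ref{ff}). Invariance is deduced from \cite{GKS}, as in \cite{JT}. Testing singular support on lenses goes back to \cite[\S 5.1]{KS}; see also \cite{GV}.

The closest relative of $\cW$ that we know is the microlocalization of ind-sheaves \cite{KSIW}, which Waschkies used to construct microlocal perverse sheaves \cite{Wa}. Its kernel is infinitesimal, and its values are ind-sheaves. The analytic model is \cite{CF}. As far as we know, the transforms of \S\ref{packets} and their use for gluing are new.

\section{Sheaves of spectra}

We use the six operations \cite{Vo} and the fact that $O\mapsto\Sh(O)$ satisfies descent. The results of \cite{KS} and \cite{GKS} recalled here hold for sheaves of spectra; see \cite{RS}, \cite[\S\S 2--3]{Ku} and \cite[\S\S 3, 5]{Zh}. They pass to $\bk$-modules: singular support depends only on the underlying sheaf of spectra, all our kernels are defined over the sphere spectrum $\bS$, and $\shHom_{\bk}$ is computed by the bar resolution. We write $F_Z=F\otimes\bS_Z$ for locally closed $Z$.

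The objects of $\Sh^0_{\bL}(X)$ vanish outside the part of $X$ over a fixed compact subset of $M$. A neighborhood of that subset embeds in a closed manifold. So \emph{we assume from now on that $M$ is closed}, and we give it a Riemannian metric.

\subsection{Singular support}\label{ss}
By definition, if $d\phi_y\notin\SS(F)$ then the stalk of $\Gamma_{\{\phi\ge\phi(y)\}}F$ at $y$ is zero. We also use the following facts \cite[Ch.~V]{KS}.
\begin{enumerate}
\item[(S1)] For closed $C$, the subcategory $\Sh_C(Y)$ is stable and closed under limits and colimits. Also $\Sh_\varnothing(Y)=\Loc(Y)$.
\item[(S2)] If $\sinf(F)$ misses $-\sinf(G)$, then $\SS(F\otimes G)\subset\SS(F)+\SS(G)$. If $\sinf(F)$ misses $\sinf(G)$, then $\SS(\shHom(F,G))\subset\SS(G)-\SS(F)$. Pulling back along a submersion pulls back the singular support. If $g$ is proper on $\supp F$ and $\eta\in\SS(g_*F)$, then $g^*\eta\in\SS(F)$ at some point of the fiber.
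\item[(S3)] If $F$ has compact support and $d\phi$ never lies in $\SS(F)$, then $\Gamma(Y,F)=0$.
\item[(S4)] Let $I$ be an open interval, with coordinates $(s,\sigma)$ on $T^*I$, and let $\pi:Y\times I\to Y$ be the projection. If $\SS(F)\subset\{\sigma=0\}$, then $F\cong\pi^*\pi_*F$. If $\SS(F)\subset\{\sigma\le0\}$, then $\pi_*F\to\pi_*(F|_{s<a})$ is an isomorphism for every $a\in I$.
\end{enumerate}

\subsection{Guillermou--Kashiwara--Schapira}\label{gks}
Let $H_u$, $u\in I$, be a smooth family of functions on $T^*Y$ minus the zero section, homogeneous of degree one. Suppose that the flow $\psi_u$ of $\dot y=\partial_\eta H$, $\dot\eta=-\partial_yH$ exists for all $u\in I$. The \emph{movie} of a closed set $C\subset T^\infty Y$ is the set of rays
\[
\{(u,-H_u(\psi_up);\,\psi_up)\mid u\in I,\ p\in C\}\subset T^\infty(I\times Y).
\]
By \cite[Theorem 3.7, Proposition 3.12]{GKS}, restriction to the slice $\{u\}\times Y$ is an equivalence from sheaves with singular support in the movie to $\Sh_{\psi_uC}(Y)$. Taking $C=T^\infty Y$ gives $\bk$-linear autoequivalences $\psi_u$ of $\Sh(Y)$ with $\sinf(\psi_uF)=\psi_u\sinf(F)$. From (S4) we obtain:
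\begin{enumerate}
\item[(G)] Let $O\subset Y$ be open. If for all $u$ the function $H_u$ vanishes on the part of $\psi_u\sinf(F)$ over $O$, then $(\psi_uF)|_O\cong F|_O$, naturally in such $F$.
\end{enumerate}
An isotopy of compact Legendrians extends to such a flow, and its movie does not depend on the extension.

\subsection{Brane structures at a given scale}\label{scale}
Give $J$ the product of a complete Riemannian metric on $T^*M$ with $dt^2$. Write $U^\delta$ for the open $\delta$-neighborhood of $U\subset J$. For compact $Z\subset J$, let $\cU_r(Z)$ be the poset of nonempty open sets contained in a ball of radius $r$ centered on $Z$. It is a covering sieve of $Z^r$. Put
\[
\cB_r(Z)=\varprojlim_{U\in\cU_r(Z)}P_{\bL}(U).
\]
The germs of brane structures along $Z$ are given by the \v Cech formula
\begin{equation}\label{cech}
\Gamma(Z,\Brane_L)\simeq\varinjlim_{r\to0}\cB_r(Z).
\end{equation}
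This holds for the sheafification of any presheaf; see Appendix \ref{app}. A sheaf $F$ with $\sinf(F)\cap Z^r\subset\bL$ has an image $\mu_rF\in\cB_r(Z)$.

Each $P(U)$ is a localization of $\Sh(X)$, and each $\Sh(U)$ is a localization of $\Sh(J)$. Restriction along a localization is fully faithful on functor categories. So a functor or natural transformation that descends to these quotients does so uniquely, and hence coherently in $U$. This supplies all the higher homotopies in \S\ref{gluing}.

\subsection{A criterion for equivalences}\label{criterion}
\begin{lemma*}
Let $\mu_r:\cC\to\cB_r$ be compatible exact functors into a filtered system of stable $\infty$-categories. Let $\nu_r:\cB_r\to\cB$ be the functors to the colimit, and put $\mu=\nu_r\mu_r$. Suppose that for each $r$ there is a functor $\Phi_r:\cB_r\to\cC$ with $\Phi_r\mu_r\cong\mathrm{id}$ and $\mu\Phi_r\cong\nu_r$. Then $\mu$ is an equivalence.
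\end{lemma*}

\begin{proof}
We may work in homotopy categories. Every object of $\cB$ comes from some $\cB_r$, so $\mu$ is essentially surjective. If $\mu g=0$, then $\mu_rg=0$ for some $r$, and so $g=0$. A map $\mu F\to\mu G$ has the form $\nu_rh$ for some $h:\mu_rF\to\mu_rG$. Choose $g:F\to G$ with $\Phi_r\mu_rg=\Phi_rh$. Applying $\mu$ and using $\mu\Phi_r\cong\nu_r$ gives $\mu g=\nu_rh$.
\end{proof}

\section{Wave packets}\label{packets}

In this section we denote points of $X$ by $(y,s)$ and points of $J$ by $z=(x,\xi,t)$.

\subsection{Lenses}\label{lens}
Let $g_0,g_1$ be smooth functions on an open subset of $M$, with $\{g_0\le g_1\}$ compact. Let $N\subset J$ be the set of $(y,\eta,s)$ such that $g_0(y)\le s\le g_1(y)$ and $\eta$ lies on the segment from $dg_0(y)$ to $dg_1(y)$.

\begin{lemma*}
The constant sheaf on $\{g_0<s\le g_1\}$ has $\sinf\subset N$. If $\sinf(F)$ misses $N$, then $\Gamma_c(\{g_0\le s<g_1\},F)=0$.
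\end{lemma*}

\begin{proof}
The singular supports of $\bS_{\{s>g_0\}}$ and $\bS_{\{s\le g_1\}}$ are spanned by $d(g_0-s)$ and $d(g_1-s)$ along the two graphs. So the first claim follows from (S2). In the same way, the constant sheaf on $\Sigma=\{g_0\le s<g_1\}$ has $\sinf\subset-N$, and so (S2) applies to $F_\Sigma$.

Suppose that $d(g_0-s)\in\SS(F_\Sigma)$ at some point. Then the sum of this covector and some element of the cone on $N$ lies in $\SS(F)$. That sum is a nonzero element of the cone on $N$, by convexity, which is a contradiction. Now apply (S3).
\end{proof}

\subsection{The two transforms}\label{transforms}
Fix a small $e>0$. For $z=(x,\xi,t)$ and $y$ near $x$, put
\[
v=\exp_x^{-1}(y),\qquad \ell_z(y)=t+\xi(v).
\]
The one-jet of $\ell_z$ at $x$ is $z$. Define $\Sigma,\Sigma'\subset J\times X$ by their fibers over $z$:
\begin{align*}
\Sigma_z&=\{(y,s): |v|^2\le s-\ell_z(y)<e-|v|^2\},\\
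\Sigma'_z&=\{(y,s): |v|^2\le \ell_z(y)-s<e-|v|^2\}.
\end{align*}
These are thin lenses just above and just below the graph of $\ell_z$. Let $\omega$ be the pullback to $J$ of the relative dualizing sheaf of $T^*M\to M$, an invertible local system. With $p_J,p_X$ the projections from $J\times X$, put
\[
\cW F=p_{J!}(\bS_\Sigma\otimes p_X^*F),\qquad
\cS A=p_{X!}\bigl(\bS_{\Sigma'}\otimes p_J^*(\omega\otimes A)\bigr).
\]

Let $N_z$ be the union of the sets $N$ of \S\ref{lens} for these two lenses. Its points have the form $(y,\,d\ell_z+\lambda\,d|v|^2,\,s)$ with $|v|^2\le e/2$, $|\lambda|\le1$ and $|s-\ell_z(y)|\le e$. So $N_z$ shrinks to $z$ as $e\to0$, uniformly on compact sets. Moreover $d\ell_z(y)$ depends linearly and invertibly on $\xi$, so a bound on a point of $N_z$ gives a bound on $z$. Thus, given a compact set $Q\subset J$ and $\delta>0$, the following holds for all small $e$:
\begin{equation}\label{small}
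\text{if $z'\in N_z$ and one of $z,z'$ lies in $Q$, then $d(z,z')<\delta$.}
\end{equation}

\begin{prop*}
Assume \eqref{small}, and let $U\subset Q$ be open.
\begin{enumerate}
\item If $\sinf(F)$ misses $U^\delta$, then $\cW F$ vanishes on $U$.
\item If $A$ vanishes on $U^\delta$, then $\sinf(\cS A)$ misses $U$.
\item If $\supp A\subset Q$, then $\cS A$ has compact support and $\sinf(\cS A)\subset(\supp A)^\delta$.
\end{enumerate}
\end{prop*}

\begin{proof}
The stalk of $\cW F$ at $z$ is $\Gamma_c(\Sigma_z,F)$, so (1) follows from \S\ref{lens}.

Write $\bS_{\Sigma'}$ as a tensor product of two sheaves on half-spaces of $J\times X$, as in \S\ref{lens}. This shows that a nonzero covector in its singular support over $z$ has a nonzero $X$-component, lying in the cone on $N_z$. Covectors in the singular support of $p_J^*(\omega\otimes A)$ have zero $X$-component. So for compactly supported $A$, (S2) gives
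\[
\sinf(\cS A)\subset\bigcup_{z\in\supp A}N_z .
\]
This proves (3), and it proves (2) for such $A$. A general $A$ is the colimit of the $A_O$ over relatively compact open $O\subset J$, so (2) follows from (S1).
\end{proof}

\subsection{The inversion formula}\label{inversion}
\begin{prop*}
There is a natural map $\theta:\cS\cW F\to F$ whose cone $G$ satisfies
\[
\sinf(G)\cap J\subset T_{-e}\sinf(F)\cup T_{-2e}\sinf(F).
\]
\end{prop*}

\begin{proof}
By base change, the kernel of $\cS\cW$ is the $!$-pushforward to $X\times X$ of $\omega$ from the set of $(z;y',s';y,s)$ with $(y',s')\in\Sigma'_z$ and $(y,s)\in\Sigma_z$. Use $a=s-\ell_z(y)$ as a coordinate in place of $t$. Put $c=s-s'$ and $v'=\exp_x^{-1}(y')$. The set is then given by
\[
|v|^2\le a<e-|v|^2,\qquad |v'|^2\le c-a+\xi(v'-v)<e-|v'|^2 .
\]

Push forward along $\xi$ first. If $y\ne y'$, then $\xi$ ranges over a half-open slab or the empty set, and $\Gamma_c$ vanishes. If $y=y'$, then $\xi$ is unconstrained, and $\Gamma_c(T^*_xM,\omega)=\bS$. So the kernel is supported on $y=y'$, where it is a sheaf $B$ in the variables $(y,c)$. Writing $x=\exp_y(w)$, we see that $B$ is the $!$-pushforward of the constant sheaf from the family of sets
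\[
\{(w,a): |w|^2\le a<e-|w|^2,\quad |w|^2\le c-a<e-|w|^2\}.
\]
These are empty unless $0\le c<2e$.
\begin{itemize}
\item For $0\le c<e$ the strict inequalities are redundant. We get a proper family of nonempty compact convex sets, so $B$ is the constant sheaf $\bS$ there.
\item For $e\le c<2e$ the weak inequalities are redundant. We get a bundle of open balls, so $B$ is locally constant there.
\end{itemize}

The restriction of $B$ to the closed set $\{c=0\}$ is the kernel of the identity functor, and this defines $\theta$. The fiber of $\theta$ is the pushforward of $B_{\{c>0\}}\otimes F$ along $(y,c,s)\mapsto(y,s-c)$. The sheaf $B_{\{c>0\}}$ is an extension of a locally constant sheaf on $M\times[e,2e)$ by the constant sheaf on $M\times(0,e)$. So its singular support consists of multiples of $dc$, and positive multiples occur only at $c=e$ and $c=2e$.

A covector $\eta\,dy+\tau\,ds'$ pulls back to $\eta\,dy+\tau\,ds-\tau\,dc$. If it lies in $\SS(G)$ and $\tau<0$, then (S2) shows that $(y,s'+c;\eta,\tau)\in\SS(F)$ for $c=e$ or $c=2e$.
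\end{proof}

\subsection{Gluing}\label{gluing}
Here $\bL$ may be any closed subset of $J$ that is disjoint from its translates.

\begin{prop*}
Let $C\subset X$ be closed, suppose that the part $Z$ of $\bL$ over $C$ is compact, and let $r>0$. There are a number $e>0$, a compact set $E\subset J$ with no point over $C$, and a functor $D:\cB_r(Z)\to\Sh(X)$ with the following properties. Put $\bL'=T_{-e}\bL\cup T_{-2e}\bL$.
\begin{enumerate}
\item $D\cF$ has compact support, and $\sinf(D\cF)\subset Z^r\cap(\bL\cup\bL'\cup E)$.
\item $D\cF$ and $\cF$ have naturally isomorphic images in $\Gamma(Z,\Brane_L)$.
\item If $\sinf(F)\cap Z^r\subset\bL$, there is a natural map $D\mu_rF\to F$ whose cone has no singular support on $Z$.
\end{enumerate}
\end{prop*}

Note that (2) makes sense by (1), since $\bL'\cup E$ is closed and misses $Z$.

\begin{proof}
Put
\[
E=\{z\in J: r/2\le d(z,Z)\le r,\ d(z,\bL)\le2\delta\}.
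\]
Every point of $\bL$ over $C$ is in $Z$. So by compactness we can choose $\delta<r/4$ such that $E$ has no point over $C$. Choose $e<\delta$ such that \eqref{small} holds for $Q=\overline{Z^r}$.

By \S\ref{transforms}(1), $\cW$ descends to functors $P(U^\delta)\to\Sh(U)$. If $U\in\cU_{r-\delta}(Z)$, then $U^\delta\in\cU_r(Z)$. Taking limits gives
\[
\cB_r(Z)\to\varprojlim_{U\in\cU_{r-\delta}(Z)}\Sh(U)\simeq\Sh(Z^{r-\delta}),
\]
where the equivalence is descent for ordinary sheaves. Let $A\cF\in\Sh(J)$ be the image of $\cF$, extended by zero, and define
\[
D\cF=\cS(A\cF).
\]
Since $P_{\bL}(U)=0$ when $U$ misses $\bL$, the support of $A\cF$ lies within distance $\delta$ of $\bL$. By \S\ref{transforms}(3), $D\cF$ has compact support, and $\sinf(D\cF)$ lies in $Z^r$ and within distance $2\delta$ of $\bL$.

Now let $U\in\cU_{r-2\delta}(Z)$. By \S\ref{transforms}(2), $\cS$ descends to a functor $\Sh(U^\delta)\to P(U)$. The image of $D\cF$ in $P(U)$ is therefore the image of $\cF(U^{2\delta})$ under
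\[
P(U^{2\delta})\xrightarrow{\ \cW\ }\Sh(U^\delta)\xrightarrow{\ \cS\ }P(U),
\]
compatibly as $U$ varies. Hence $\theta$ induces a natural map
\[
D\cF\to\cF\qquad\text{in}\quad\varprojlim_{U\in\cU_{r-2\delta}(Z)}P(U).
\]
A sheaf $F$ representing $\cF(U^{2\delta})$ has $\sinf(F)\cap U^{2\delta}\subset\bL$. Since $e<\delta$, \S\ref{inversion} shows that the cone of this map has singular support in $\bL'$. So the map is invertible near $Z$, which proves (2). It also follows that $\sinf(D\cF)\cap Z^{r-2\delta}\subset\bL\cup\bL'$. The rest of $\sinf(D\cF)$ lies in $E$, which proves (1).

For (3), note that $A\mu_rF=(\cW F)_{Z^{r-\delta}}$. This gives maps $D\mu_rF\to\cS\cW F\to F$. The cone of the first has no singular support on $Z$ by \S\ref{transforms}(2). The same holds for the second by \S\ref{inversion}.
\end{proof}

\section{Brane structures and Nadler--Zaslow}

We now prove the four parts of the theorem of \S\ref{main}. Write $\cC=\Sh^0_{\bL}(X)$.

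\subsection{Local constancy}\label{local}
Fix a point of $L$. A compactly supported Hamiltonian isotopy of $T^*M$ makes $L$ transverse to the cotangent fiber at that point, and it lifts to a flow on $T^\infty X$. The germ of $\bL$ is then the one-jet of a function $g$. The diffeomorphism $(x,t)\mapsto(x,t-g(x))$ carries it to a germ of $\{\xi=0,\,t=0\}$. Both operations identify the presheaves $P$, the first by \S\ref{gks}. So for part (1) we may assume that $\bL=\{\xi=0,\,t=0\}$. It is enough to show that the $\bk$-linear functor $m\mapsto m_{\{t\le0\}}$ induces an equivalence from $\Mod(\bk)$ to the stalk of $\Brane_L$ at each point $z=(x,0,0)$.

Apply \S\ref{gluing} with $C=\{x\}\times\bR$, so that $Z=\{z\}$. Let $O\subset M$ be an open cube around $x$ that misses the projection of $E$. On $O\times(-e,\infty)$, the sheaf $D\cF$ has singular support in $\bL$ and vanishes for $t\gg0$. By (S4), every sheaf with these two properties is naturally of the form $m_{\{t\le0\}}$, where $m$ is its stalk at $(x,0)$.

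Let $\Phi_r\cF$ be this stalk of $D\cF$. Then $\mu\Phi_r\cong\nu_r$ by \S\ref{gluing}(2). For $F=m_{\{t\le0\}}$, the cone of $D\mu_rF\to F$ has the same two properties and has no singular support at $z$. So it vanishes on $O\times(-e,\infty)$, and $\Phi_r\mu_r\cong\mathrm{id}$. Now \eqref{cech} and \S\ref{criterion} give part (1).

\subsection{The end of $L$}\label{end}
Since $dt=\xi\,dx$ on $\bL$, the part of $\bL$ over $t<t_0$ is the movie of the isotopy $\Lambda_t$. So by \S\ref{gks} and descent, for any $K<t_0$ restriction is an equivalence
\begin{equation}\label{restrict}
\cC\xrightarrow{\ \sim\ }\cC_K:=\Sh^0_{\bL}(M\times(K,\infty)).
\end{equation}
As $L$ is closed, $|\xi|$ tends to infinity on $L$ as $f\to-\infty$. Fix $K<t_0$ such that $|\xi|$ is larger on $f^{-1}(K)$ than anywhere on $\{f\ge t_0\}$. Define compact subsets of $T^\infty X$ by
\begin{align*}
Z&=\bL\cap\{t\ge K\},\\
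R&=\{(x,K;\xi,\tau): (x,\xi)\in f^{-1}(K),\ \tau\ge-1\}\cup\{(x,K;0,1):x\in M\}.
\end{align*}
The geometric input to parts (2) and (3) is that
\begin{equation}\label{rays}
(Z\cup R)\cap T_{-c}\bL=\varnothing\qquad\text{for all }c>0 .
\end{equation}
For $Z$ this holds because $L$ is embedded. A point of $R\cap J$ has the form $(x,\lambda\xi,K)$ with $(x,\xi)\in f^{-1}(K)$ and $\lambda\ge1$. If $(x,\lambda\xi)\in L$, then $f(x,\lambda\xi)<t_0$ by the choice of $K$. So $\lambda=1$ by (E), and the point lies on $\bL$ itself.

\subsection{Microlocal monodromy is an equivalence}\label{equiv}
Fix $K'\in(K,t_0)$ and put $Z'=\bL\cap\{t\ge K'\}$. The inclusions $Z'\subset Z\subset\bL$ are homotopy equivalences. So by part (1), $\Brane_L$ has the same sections over all three. We apply \S\ref{criterion} to the functors $\mu_r:\cC\to\cB_r(Z)$.

Fix $r$, and let $e$, $E$, $D$ be given by \S\ref{gluing} for $C=\{t\ge K\}$. Put
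\[
Y_0=\bigcup_{c\ge e}T_{-c}\bL,\qquad Y=Y_0\cup(J\cap\{t\le K\}).
\]
Then $\sinf(D\cF)\subset Z\cup Y$. The set $Y_0$ is closed in $T^\infty X$ because $f$ is proper, and it misses $Z\cup R$ by \eqref{rays}.

\begin{lemma*}
There is a compactly supported flow $\psi_u$ as in \S\ref{gks}, stationary for $u\notin[0,1]$, with the following properties. Its Hamiltonian vanishes on a fixed neighborhood of $Z$. Each $\psi_u$ maps $J\cap\{t\le K\}$ into itself. Finally, $\psi_1(Y)\subset\{t\le K\}$.
\end{lemma*}

\begin{proof}
For each $z\in Z$ we choose a function $\rho_z\ge0$ on $T^\infty X$, positive at $z$, whose support misses $Y_0$. If $t(z)>K$, take a small bump function supported in $\{t>K\}$. If $t(z)=K$, take
\[
\rho_z=\alpha(x,t,\xi/|\xi|)\,\beta(\tau/|\xi|).
\]
Here $\alpha$ is a small bump function. The function $\beta\ge0$ is compactly supported and nondecreasing on $(-\infty,0]$, and its support begins just to the left of the value of $\tau/|\xi|$ at $z$. Then $\rho_z$ is supported close to $R$, and $\partial_\tau\rho_z\ge0$ on $J$.

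Choose finitely many $\rho_z$ whose sum $\rho$ is positive on $Z$. Put $\chi=\kappa(t)\vartheta(\rho)$. Here $\kappa\ge0$ is compactly supported and equal to $1$ near $[K,\max f]$. The function $\vartheta\ge0$ is nonincreasing, has $\vartheta(0)=1$, and vanishes on a neighborhood of $\rho(Z)$. Thus $\chi=0$ near $Z$, and $\chi=1$ near $Y_0\cap\{t\ge K\}$. Also $\partial_\tau\chi\le0$ at the points of $J$ with $t$ near $K$.

The flow of $H=-\tau\chi$ has $\dot\tau=\tau\,\partial_t\chi$, so it preserves $J$. On $J$ it has
\[
\dot t=-\chi+|\tau|\,\partial_\tau\chi ,
\]
which is $\le0$ for $t$ near $K$. So $J\cap\{t\le K\}$ is forward invariant. A point of $Y_0$ above the level $K$ is translated downward at unit speed until it reaches that level. Run this flow for a time greater than $\max f-K$, and reparametrize it by $u$.
\end{proof}

Write $\psi=\psi_1$. By (G), $\psi$ preserves the property of vanishing for $t\gg0$. So we may define
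\[
\Phi_r\cF=(\psi D\cF)|_{t>K}\in\cC_K\simeq\cC .
\]

We first check that $\Phi_r\mu_r\cong\mathrm{id}$. Let $F\in\cC$. By \S\ref{gluing}(1) and (3), the cone of $D\mu_rF\to F$ has singular support in $Y$. Its image under $\psi$ is locally constant on $\{t>K\}$ and zero for $t\gg0$, hence zero on $\{t>K\}$. So $\Phi_r\mu_rF\cong(\psi F)|_{t>K}$. The part of $\psi_u\bL$ over $\{t>K\}$ lies in $Z$ for all $u$. So (G) gives $(\psi F)|_{t>K}\cong F|_{t>K}$.

Next we check that $\mu\Phi_r\cong\nu_r$. Put $G=D\cF$. Choose $r'$, independent of $\cF$, such that $Z^{r'}$ misses $\bL'\cup E$ and the Hamiltonian vanishes on $Z^{r'}$. Applying \S\ref{gluing}(1) and (3) at the scale $r'$ gives a natural map $G'\to G$, with $\sinf(G')\subset Z^{r'}$, whose cone has no singular support on $Z$. By (G) we have $\psi G'\cong G'$. Both arrows in
\[
\psi G\longleftarrow\psi G'\cong G'\longrightarrow G
\]
therefore become invertible in $\Gamma(Z,\Brane_L)$. With \S\ref{gluing}(2), this identifies the images of $\psi D\cF$ and $\cF$ there, naturally in $\cF$. The image of $\psi D\cF$ in $\Gamma(Z',\Brane_L)$ depends only on its restriction to $\{t>K\}$. So $\mu\Phi_r\cong\nu_r$ over $Z'$, and hence over $Z$. This proves part (2).

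\subsection{Full faithfulness}\label{ff}
Let $F\in\cC$. Since $f^{-1}(K)$ misses the zero section, (S2) gives
\[
\sinf(F_{\{t\ge K\}})\subset Z\cup R,\qquad \sinf(\pi_*F_{\{t\ge K\}})\subset\Lambda_K .
\]
The second inclusion holds for every level $a<t_0$ in place of $K$. The sheaf $F$ is the limit of the $F_{\{t\ge a\}}$ as $a\to-\infty$, and the $\Lambda_a$ accumulate only on $\Lambda$. So (S1) gives
\begin{equation}\label{limit}
\sinf(\pi_*F)\subset\Lambda .
\end{equation}

\begin{lemma*}
Restriction $\cC\to\Sh_{\bL}(M\times(-\infty,K))$ is fully faithful.
\end{lemma*}

\begin{proof}
Let $F,G\in\cC$ and put $F'=F_{\{t\ge K\}}$, which has compact support. We must show that $\Hom(F',G)=0$. Let $p,n:X\times\bR\to X$ send $(x,t,c)$ to $(x,t)$ and to $(x,t+c)$, and let $q:X\times\bR\to\bR$ be the projection. Put
\[
\cH=q_*\shHom(p^*F',n^!G).
\]
The costalk of $\cH$ at $0$ is $\Hom(F',G)$.

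Nonzero covectors in $\SS(n^!G)$ have $dc$-component $\tau<0$, while those in $\SS(p^*F')$ have $dc$-component zero. So (S2) applies. It shows that a nonzero covector $\sigma\,dc\in\SS(\cH)$ at $c$ has $\sigma<0$, and that it can occur only if $\sinf(F')$ meets $T_{-c}\bL$. By \eqref{rays}, $\cH$ is locally constant on $c>0$. It vanishes for $c\gg0$, where the supports are disjoint. Hence $\cH$ is supported on $c\le0$, and its costalk at $0$ is the stalk of $\Gamma_{\{c\ge0\}}\cH$. This is zero because $dc\notin\SS(\cH)$.
\end{proof}

Now suppose that $L$ is smooth at infinity. Use the parameter $s\in(0,1]$ of \S\ref{ends} as a coordinate on $(-\infty,t_0]$. After a reparametrization that is flat at $0$, the isotopy extends smoothly to $s\le0$ with constant value $\Lambda$. Its movie lies in $\{\sigma\le0\}$ and does not contain $-ds$.

By \S\ref{gks}, $F|_{t<K}$ extends uniquely to a sheaf $\hat F$ on $M\times(-\infty,s(K))$ with singular support in this movie. On $\{s<0\}$ it is pulled back from a sheaf $F_\infty$ on $M$. The functor $F|_{t<K}\mapsto F_\infty$ is a $\bk$-linear equivalence onto $\Sh_\Lambda(M)$. By the lemma, $F\mapsto F_\infty$ is therefore fully faithful, and it is $\bk$-linear and colimit-preserving.

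It remains to see that the restriction maps
\[
\pi_*F\longrightarrow\pi_*(F|_{t<K})\longleftarrow\pi_*\hat F\longrightarrow\pi_*(\hat F|_{s<0})=F_\infty
\]
are isomorphisms. For the outer two this is (S4). The fiber of the middle one is $\pi_*\Gamma_{\{s\le0\}}\hat F$. Since $-ds\notin\SS(\hat F)$, the sheaf $\Gamma_{\{s\le0\}}\hat F$ vanishes along $s=0$. So it is $F_\infty\boxtimes\bS_{(-\infty,0)}$, whose pushforward is zero. This proves part (3).

\subsection{Hamiltonian invariance}\label{invariance}
Let $L_u$ be an admissible isotopy. The lifts $\bL_u$ form a Legendrian isotopy, whose movie is the lift $\mathbf b$ of the suspension. We first extend this isotopy to a flow on $T^\infty X$.

A homogeneous Hamiltonian $H_u$ generates the isotopy as soon as it has the right values on $\bL_u$, namely those of the canonical one-form on the velocity. Since $M$ is closed, its flow exists for all $u$ if $\partial_\tau H_u$ is bounded, locally uniformly in $u$. We construct $H_u$ locally in $(u,t)$ and patch by a partition of unity in these two variables, which commutes with $\partial_\tau$.

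For $t\gg0$ take $H_u=0$. On a compact range of $t$, any extension of the prescribed values will do. For $t<t_0$ the level sets embed in $T^\infty M$, so there is a function $h(u,t,x,\xi)$, homogeneous of degree one in $\xi$, with the right values. Locally in $(u,t)$ take $H_u=h\cdot\beta(\tau/|\xi|)$. Here $\beta$ is compactly supported, equals $1$ on the relevant part of $\bL_u$, and has derivative so small that $|\partial_\tau H_u|\le1$.

We obtain a flow $\psi_u$ with $\psi_u\bL_0=\bL_u$ that is the identity for $t\gg0$. By \S\ref{gks}, $\psi_1$ gives an equivalence $\Sh^0_{\bL_0}(X)\simeq\Sh^0_{\bL_1}(X)$. It also identifies the presheaves $P_{\bL_0}$ and $P_{\bL_1}$, and hence the two sheaves of brane structures, compatibly with $\mu$.

Let $F\in\Sh^0_{\bL_0}(X)$, and let $\widetilde F\in\Sh_{\mathbf b}(\bR\times X)$ be its extension given by \S\ref{gks}. It vanishes for $t\gg0$. It is the pullback of $F$ over $u<0$, and the pullback of $\psi_1F$ over $u>1$. The proof of \eqref{limit} applies to $\widetilde F$, with $\bR\times M$ in place of $M$, and gives $\sinf(\pi_*\widetilde F)\subset\bR\times\Lambda$. By (S4), $\pi_*\widetilde F$ is constant in $u$. Hence $\pi_*F\cong\pi_*\psi_1F$, naturally in $F$. This proves part (4).

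Note that $\mu\widetilde F$ is a brane structure on $b$ that restricts to $\mu F$ and $\mu\psi_1F$ at the two ends. So our equivalence is continuation along the suspension, as in \cite[\S 3.19]{JT}.

\appendix
\section{Proof of the \v Cech formula}\label{app}

Let $P$ be any presheaf of $\infty$-categories on $J$. For compact $Z\subset J$ put
\[
P^+(Z)=\varinjlim_{r\to0}\ \varprojlim_{U\in\cU_r(Z)}P(U).
\]
By \cite[Theorem 7.3.4.9]{HTT}, a presheaf on compact sets is the system of germs of a sheaf if it has three properties:
\begin{itemize}
\item its value on $\varnothing$ is terminal;
\item its value on $Z$ is the colimit of its values on compact neighborhoods of $Z$;
\item it takes a union $Z_1\cup Z_2$ to the fiber product over $Z_1\cap Z_2$.
\end{itemize}
For $P^+$ the first is clear, and the second follows from $\cU_r(\overline{Z^r})\subset\cU_{2r}(Z)$.

For the third, $\cU_r(Z_1\cup Z_2)$ is the union of the downward closed subposets $\cU_r(Z_1)$ and $\cU_r(Z_2)$. So the limit over it is the fiber product of the limits over these two, taken over the limit on their intersection. That intersection contains $\cU_r(Z_1\cap Z_2)$. By compactness, it is contained in any given $\cU_{r'}(Z_1\cap Z_2)$ once $r$ is small. Filtered colimits of $\infty$-categories commute with fiber products, so the third property follows.

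The resulting sheaf receives a map from $P$. This map is an equivalence on stalks, because $\cU_r(\{z\})$ has a greatest element, the ball of radius $r$ about $z$. On a manifold, equivalences between sheaves of $\infty$-categories are detected on stalks \cite[Corollary 7.2.1.12, Theorem 7.2.3.6]{HTT}. So this sheaf is the sheafification of $P$, which proves \eqref{cech}.

\end{document}
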